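\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,centering,text={6.5in,9in}]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Act}{{\mathcal A}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[The equality of two relative symplectic capacities]{A short proof of the equality of two relative symplectic capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Ahn's theorem that the first relative Gutt-Hutchings capacity of a domain with dynamically convex boundary equals its relative symplectic (co)homology capacity. We choose Hamiltonians whose local minima lie below their other critical points. An equivariant primitive of the unit then gives an ordinary primitive by discarding all terms but the first. Neither the Gysin sequence nor any computation of equivariant cohomology is needed.
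\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The capacity $c^{SH}$ coming from symplectic (co)homology goes back to Floer, Hofer and Wysocki \cite{fhw} and to Viterbo \cite{vi}. Gutt and Hutchings \cite{gh} obtained a sequence of capacities $c_k^{GH}$ from the $S^1$-equivariant theory of \cite{vi,bo}. Building on the relative symplectic cohomology of Varolgunes \cite{v}, Ahn \cite{a} defined versions $c^{SH}(M,K)$ and $c_k^{GH}(M,K)$ for a domain $K$ in a closed symplectic manifold $M$. He showed that $c_1^{GH}(M,K)=c^{SH}(M,K)$ when $\partial K$ is dynamically convex, and in \cite{a2} he weakened the index assumption for Liouville domains. Our purpose is to give a simpler proof of this equality.

\subsection{Results}
We prove the following statement, whose terms are recalled in \S2.

\begin{theorem}[Ahn {\cite[Theorem 1.15]{a}}]\label{main}
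Let $K$ be a compact domain with contact type and index-bounded boundary in a closed symplectically aspherical manifold $(M,\omega)$.
\begin{enumerate}[label=(\alph*)]
\item $c_1^{GH}(M,K)\leq c^{SH}(M,K)$.
\item Equality holds if $\partial K$ is dynamically convex.
\end{enumerate}
\end{theorem}

Each capacity records the action level at which the unit becomes exact, one in the ordinary complex and one in the equivariant complex. We grade the complexes so that the unit has degree $0$. Part (b) is then a consequence of the next result.

\begin{theorem}[Proposition \ref{injective}]
Under the assumptions of Theorem \ref{main}(b), the map
\[
SH^{>L}_M(K;\Lambda)\longrightarrow SH^{S^1,>L}_M(K;\Lambda)
\]
induced by $x\mapsto 1\otimes x$ is injective in degree $0$ for every $L<0$.
\end{theorem}

The idea is as follows. An equivariant primitive $\sum_k u^k\otimes b_k$ of a degree $0$ cocycle $z$ satisfies
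\[
z=db_0+\phi_1(b_1)+\phi_2(b_2)+\cdots,
\]
where $b_k$ has degree $2k-1$ and $\phi_k$ does not decrease the action. Apart from orbits of very large action, dynamical convexity leaves only critical points in nonnegative degrees. So for $k\geq1$ the term $\phi_k(b_k)$ would have to lead from a critical point of positive index \emph{up} to a local minimum. This is impossible once the local minima have been pushed down, and only $db_0$ remains.

The same argument gives the non-relative statement \cite[Corollary 1.16 and Remark 1.17]{a}, in the stronger form found in \cite{a2}.

\begin{theorem}[Corollary \ref{liouville}]
Let $W$ be a $2n$-dimensional Liouville domain with nondegenerate boundary and $c_1(TW)|_{\pi_2(W)}=0$. If all Reeb orbits that are contractible in $W$ have Conley-Zehnder index at least $n$, then $c_1^{GH}(W)=c^{SH}(W)$.
\end{theorem}

\subsection{Comparison with earlier work}
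The proof in \cite{a} passes to the quotient complexes generated by nonconstant orbits and constructs a Gysin triangle for their filtered completions. It kills two terms of that triangle by a vanishing lemma drawn from Gutt's computation \cite{gutt}, and concludes by comparing two further exact triangles. Along the way it uses Sun's work \cite{s24} to remove the upper orbits, and it identifies the equivariant complex of constant orbits with a Morse complex. None of these steps occurs below. Besides the definition of the complexes, our only input from Floer theory is the standard splitting of a circle of periodic orbits into two orbits (Theorem \ref{split}).

Several of our ingredients are not new. The degree count in Lemma \ref{orbits} also underlies Ahn's vanishing lemma. The growth of the action of upper orbits, and the use of a non-Archimedean norm, appear in \cite{s24}; see also \cite{dgpz}. Ordering critical values by index is a classical device from Morse theory \cite{mi}. The simplification comes from applying this device to the operators $\phi_k$.

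\subsection{Organization of the paper}
Section 2 contains the definitions. In section 3, we choose the Hamiltonians, prove Theorem \ref{main}, and then treat Liouville domains.

\section{Preliminaries}

\subsection{Conventions}
Let $(M,\omega)$ be closed of dimension $2n$ and \textbf{symplectically aspherical}, meaning that $\omega$ and $c_1(TM)$ vanish on $\pi_2(M)$. We use the conventions of \cite{a}, except that we add $n$ to all degrees.
\begin{itemize}
\item (Hamiltonian vector field) $\iota_{X_H}\omega=dH$.
\item (Action) A contractible $1$-periodic orbit $x$ with capping disk $\tilde x$ has action
\[
\Act(x)=\int_{D^2}\tilde x^*\omega+\int_{S^1}H_t(x(t))\,dt.
\]
\item (Grading) $|x|=n+\CZ(x)$. The degree of a critical point of a $C^2$-small Morse function is its Morse index.
\end{itemize}

Let $K\subset M$ be a compact domain with contact type boundary and contact form $\lambda$. Fix an outer collar $\partial K\times[1,r_3]$ on which $\omega=d(r\lambda)$, and put $r_1=r_3^{1/3}$ and $r_2=r_3^{2/3}$. A closed Reeb orbit $\gamma$ is called \textbf{contractible} if it bounds a disk in $M$. We use such a disk to define the index $\CZ(\gamma)$. We write $S(\gamma)$ for the symplectic area of the disk and $\tau(\gamma)$ for the period of $\gamma$.

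\begin{definition}
Let $\lambda$ be nondegenerate.
\begin{enumerate}[label=(\alph*)]
\item $\partial K$ is \textbf{index-bounded} if the contractible Reeb orbits of any given index have bounded periods. By nondegeneracy, there are then finitely many of each index.
\item $\partial K$ is \textbf{dynamically convex} if $\CZ(\gamma)\geq n+1$ for all contractible Reeb orbits $\gamma$.
\end{enumerate}
\end{definition}

Nondegeneracy and this meaning of ``contractible'' are both implicit in \cite{a}. There each Reeb orbit is split into two nondegenerate Hamiltonian orbits, and the index inequality is applied to all Reeb orbits that contribute to the Floer complex. See also Remark \ref{reading}.

Suppose that $H=h(r)$ on the collar, so that $X_H$ is $-h'(r)$ times the Reeb vector field. If $\gamma$ is contractible, a level $r$ with $h'(r)=\tau(\gamma)$ carries a circle of $1$-periodic orbits that traverse $\gamma$ backwards. By Stokes' theorem, their action is
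\begin{align}\label{action}
h(r)-(r-1)\tau(\gamma)-S(\gamma).
\end{align}

\begin{theorem}[Cieliebak, Floer, Hofer and Wysocki \cite{cfhw}; see also \cite{bo09}]\label{split}
If $h''(r)\neq0$, then an arbitrarily small time-dependent perturbation supported near this circle replaces it by two nondegenerate orbits, with actions arbitrarily close to \eqref{action}. Their degrees are
\[
n-\CZ(\gamma)\quad\text{and}\quad n-\CZ(\gamma)-\operatorname{sign}h''(r).
\]
\end{theorem}

In this formula, the shear of the linearized flow in the Liouville and Reeb directions contributes $-\frac12\operatorname{sign}h''(r)$, and the perturbation contributes $\pm\frac12$.

\subsection{Relative symplectic cohomology}
Let $\Lambda$ be the Novikov field of series $\sum c_jT^{\lambda_j}$ with $c_j\in\QQ$ and $\lambda_j\to\infty$, and let $\Lambda_{\geq0}$ be the subring of series with nonnegative exponents. The field $\Lambda$ is complete for the non-Archimedean absolute value $|c|=e^{-\operatorname{val}(c)}$, where $\operatorname{val}(c)$ is the smallest exponent in $c$. Nonzero rational numbers have absolute value $1$.

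For a nondegenerate Hamiltonian $H$, let $CF(H)$ be the $\Lambda$-vector space spanned by the contractible $1$-periodic orbits, with its Floer differential $d$. The \textbf{$S^1$-equivariant Floer complex} \cite{bo} is $CF^{S^1}(H)=\Lambda[u]\otimes CF(H)$, with
\[
|u^k\otimes x|=|x|-2k,\qquad \Act(u^k\otimes x)=\Act(x),\qquad
d^{S^1}(u^k\otimes x)=\sum_{j=0}^k u^{k-j}\otimes\phi_j(x).
\]
Here $\phi_0=d$, and $\phi_j$ has degree $1-2j$. Both complexes have continuation maps for $H\leq H'$. We need only two features of the construction.
\begin{enumerate}[label=(F\arabic*)]
\item The maps $\phi_j$ and the continuation maps have rational matrix entries and do not decrease the action.
\item The map $I(x)=1\otimes x$ commutes with the differentials and the continuation maps.
\end{enumerate}
The generators of action greater than $L$ span subcomplexes $CF^{>L}(H)$ and $CF^{S^1,>L}(H)$. We give each complex the norm
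\[
\Big\|\sum_x c_x\,x\Big\|=\max_x|c_x|\,e^{-\Act(x)},
\]
where $x$ runs over its generators. By (F1), none of the maps above increases the norm.

A nondegenerate Hamiltonian is \textbf{admissible} if it has the following shape. It is negative and $C^2$-small on $K$. On a collar, it is a small perturbation of an increasing function of $r$ that is first convex, then linear with slope not a Reeb period, and then concave. Elsewhere it is $C^2$-close to a constant. Take any \textbf{cofinal sequence}, that is, any admissible $H_1\leq H_2\leq\cdots$ tending to $0$ on $K$ and to $\infty$ off $K$. Put
\[
C_L=\varinjlim_i CF^{>L}(H_i),\qquad C_L^{S^1}=\varinjlim_i CF^{S^1,>L}(H_i).
\]
An element $z$ of either limit is represented by a sequence $(z_i)_{i\geq i_0}$ of cochains related by the continuation maps, and $\|z\|=\lim\|z_i\|$ is a seminorm. Let a hat denote the Hausdorff completion in each degree. The filtered \textbf{relative symplectic cohomology} and its \textbf{$S^1$-equivariant version} are
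\[
SH_M^{>L}(K;\Lambda)=H\big(\widehat C_L\big),\qquad SH_M^{S^1,>L}(K;\Lambda)=H\big(\widehat C_L^{S^1}\big).
\]
By (F2), the map $I$ induces a map $I_*$ from the first group to the second.

\begin{remark}
These are the groups of \cite{a}, written in another basis. The weighted complex used there is our closed unit ball, with $\Lambda_{\geq0}$-basis $T^{-\Act(x)}x$. The direct limit of the weighted complexes lies between the open and the closed unit ball of $C_L$. Completing it $T$-adically and tensoring with the flat module $\Lambda$ therefore gives $\widehat C_L$. The same holds in the equivariant case.
\end{remark}

\subsection{Relative symplectic capacities}
For $L<0$, let $e_L\in SH^{>L}_M(K;\Lambda)$ be the \textbf{unit}. It is obtained by continuation from the sum of the local minima of a $C^2$-small Morse function $M\to(L,0)$. The only property of $e_L$ that we use is that it has degree $0$.

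\begin{definition}\label{cap}
With the convention $\sup\emptyset=-\infty$, set
\begin{align*}
c^{SH}(M,K)&=-\sup\{L<0\mid e_L=0\},\\
c_1^{GH}(M,K)&=-\sup\{L<0\mid I_*(e_L)=0\}.
\end{align*}
\end{definition}

\begin{remark}
In \cite{a}, the unit is viewed as the fundamental class of $(K,\partial K)$ and $u^0$ as the point class of $BS^1$. So $e_L$ and $I_*(e_L)$ are written there as $j_L([\omega^n|_K])$ and $j_L^{S^1}([\omega^n|_K]\otimes[\mathrm{pt}])$.

Definition \ref{cap} is the form used in \cite{a2}. The original definition of $c_1^{GH}$ asks instead that $I_*(e_{-\epsilon})$, for small $\epsilon>0$, lie in the image of the connecting map of the pair $(\widehat C^{S^1}_L,\widehat C^{S^1}_{-\epsilon})$. This says exactly that the class becomes zero in $H(\widehat C_L^{S^1})$, so the two definitions agree. It does not matter whether the quotient complex is formed before or after completing. Indeed, the short exact sequences of weighted complexes split as modules, so they remain exact modulo $T^s$ and in the direct limit, and the inverse systems in $s$ have surjective maps.
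\end{remark}

\section{Comparison of $c_1^{GH}$ and $c^{SH}$}

\subsection{Ingredients}
Choose a Morse function $f:M\to(-\infty,0)$ that equals $r$ plus a constant on the collar and satisfies
\begin{align}\label{wells}
f(q)<f(p)\quad\text{for all critical points $p,q\in K$ with }\ind(q)=0<\ind(p).
\end{align}
To find $f$, first extend $r$ to a Morse function on $M$. In a small Morse chart around each local minimum in $K$, replace $c+|v|^2$ by $c+g(|v|^2)$, where $g'>0$, $g(s)=s$ near the edge of the chart, and $g(0)$ is very negative. Finally subtract a large constant.

Next, choose a smooth function $\chi:M\to[0,\infty)$ that vanishes on $K$, is constant beyond the collar, and depends only on $r$ in the collar, with
\[
\chi''>0\text{ on }(1,r_1),\qquad \chi'=1\text{ on }[r_1,r_2],\qquad \chi''<0\text{ on }(r_2,r_3).
\]
Take strictly monotone sequences of positive numbers $\epsilon_i\to0$ and $\beta_i\to\infty$, with $\epsilon_1$ small and no $\epsilon_i+\beta_i$ a Reeb period. The functions
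\[
G_i=\epsilon_i f+\beta_i\chi
\]
increase strictly with $i$, and tend to $0$ on $K$ and to $\infty$ off $K$.

The constant orbits of $G_i$ are the critical points of $f$, and their degrees are their Morse indices. The other contractible $1$-periodic orbits form two circles for each contractible Reeb orbit of period less than $\epsilon_i+\beta_i$: a \textbf{lower} one in $1<r<r_1$ and an \textbf{upper} one in $r_2<r<r_3$. Let $H_i$ be obtained from $G_i$ by Theorem \ref{split}, with perturbations so small that $(H_i)$ is a cofinal sequence and the actions change by less than $1/i$. We use this sequence from now on.

\begin{lemma}\label{orbits}
Suppose that $\partial K$ is index-bounded and dynamically convex.
\begin{enumerate}[label=(\alph*)]
\item In each degree, the dimensions of $CF(H_i)$ and $CF^{S^1}(H_i)$ are bounded independently of $i$.
\item There are numbers $R_i\to\infty$ such that every generator of $CF(H_i)$ of nonnegative degree and of action less than $R_i$ is a critical point of $f$ in $K$.
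\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{split}, the degree of an orbit coming from $\gamma$ differs from $n-\CZ(\gamma)$ by at most $1$.

(a) There are finitely many critical points, and finitely many contractible Reeb orbits of each index. This gives the bound for $CF(H_i)$. By dynamical convexity, nonconstant orbits have degree at most $0$, so $CF(H_i)$ vanishes above degree $2n$. Hence the degree $m$ part of $CF^{S^1}(H_i)$ involves only the powers $u^k$ with $m+2k\leq2n$, and the second bound follows.

(b) Lower orbits have degree at most $n-\CZ(\gamma)\leq-1$. So a generator of nonnegative degree that is not a critical point in $K$ is either a critical point beyond the collar, or an upper orbit coming from one of the finitely many $\gamma$ with $\CZ(\gamma)=n+1$. In the first case its action is the value of $G_i$, and in the second it is within $1/i$ of \eqref{action}. In both cases it is at least $R_i=\beta_i\chi(r_2)-A$, for a constant $A$ independent of $i$.
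\end{proof}

The next lemma is the place where \eqref{wells} is used.

\begin{lemma}\label{key}
Under the same assumptions, let $k\geq1$ and let $x$ be a generator of $CF(H_i)$ of degree $2k-1$. Then every orbit $y$ appearing in $\phi_k(x)$ has action at least $R_i$.
\end{lemma}

\begin{proof}
We have $|y|=0$, and $\Act(x)\leq\Act(y)$ by (F1). Suppose that $\Act(y)<R_i$. By Lemma \ref{orbits}(b), both $x$ and $y$ are then critical points in $K$, of Morse indices $2k-1$ and $0$. Now \eqref{wells} gives
\[
\Act(y)=\epsilon_if(y)<\epsilon_if(x)=\Act(x),
\]
which is a contradiction.
\end{proof}

\subsection{The relative case}

\begin{proposition}\label{injective}
If $\partial K$ is index-bounded and dynamically convex, then
\[
I_*:SH^{>L}_M(K;\Lambda)\longrightarrow SH^{S^1,>L}_M(K;\Lambda)
\]
is injective in degree $0$ for every $L<0$.
\end{proposition}

\begin{proof}
By Lemma \ref{orbits}(a), the direct limits $C_L$ and $C_L^{S^1}$ are finite-dimensional in each degree. A finite-dimensional normed space over a complete field is complete \cite[Chapter XII, \S2]{lang}. So completion merely divides out the vectors of seminorm zero, and in each degree every linear subspace of $\widehat C_L$ is closed.

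A degree $0$ class in the kernel of $I_*$ is therefore represented by some $z\in C_L$ for which there is $b\in C_L^{S^1}$ of degree $-1$ with
\[
\delta_i:=\|1\otimes z_i-d^{S^1}b_i\|\longrightarrow0.
\]
Write $b_i=\sum_k u^k\otimes b_{i,k}$, where $b_{i,k}\in CF^{>L}(H_i)$ has degree $2k-1$. The $u^0$-component of $1\otimes z_i-d^{S^1}b_i$ is
\begin{align}\label{component}
z_i-db_{i,0}-\sum_{k\geq1}\phi_k(b_{i,k}),
\end{align}
and it has norm at most $\delta_i$.

By (F1), the coefficients of $\phi_k(b_{i,k})$ are rational linear combinations of the finitely many coefficients of the first representative $b_{i_0}$. Their absolute values are thus bounded by a constant $B$ independent of $i$ and $k$. Lemma \ref{key} now shows that the sum in \eqref{component} has norm at most $Be^{-R_i}$. Hence
\[
\|z_i-db_{i,0}\|\leq\max\{\delta_i,\,Be^{-R_i}\}\longrightarrow0.
\]
The maps $CF^{>L}(H_i)\to\widehat C_L$ do not increase the norm, so $z$ is a limit of coboundaries in $\widehat C_L$. The coboundaries form a closed subspace, so $z$ is a coboundary.
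\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $e_L=0$, then $I_*(e_L)=0$. So the first set in Definition \ref{cap} is contained in the second, which proves (a). If $\partial K$ is dynamically convex, then Proposition \ref{injective} shows that the two sets are equal, which proves (b).
\end{proof}

\begin{remark}
The action property in (F1) is built into the filtered complexes of \cite{a}. One may instead work with a model in which $\phi_k$ can lose a small amount of action, controlled by the size of the time-dependent perturbation. Lemma \ref{key} still holds in such a model, with $R_i-1$ in place of $R_i$, because the gap in \eqref{wells} is fixed before the perturbation is chosen.
\end{remark}

\subsection{Liouville domains}
For a Liouville domain $W$, the capacities $c^{SH}(W)$ and $c_1^{GH}(W)$ are given by the formulas of Definition \ref{cap}. One now uses rational coefficients, uncompleted direct limits, and Hamiltonians on the completion $\widehat W$ that are linear at infinity.

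\begin{corollary}\label{liouville}
Let $W$ be a $2n$-dimensional Liouville domain with nondegenerate boundary and $c_1(TW)|_{\pi_2(W)}=0$. If $\CZ(\gamma)\geq n$ for every Reeb orbit $\gamma$ that is contractible in $W$, then $c_1^{GH}(W)=c^{SH}(W)$.
\end{corollary}

\begin{proof}
Choose $f$ and $\chi$ as in \S3.1 up to the level $r_1$, and continue both with slope $1$. If $\beta_{i+1}-\beta_i\geq\epsilon_i$, the resulting sequence $(H_i)$ is increasing and cofinal. There are no upper orbits, so all nonconstant orbits have degree at most $0$.

Here $S(\gamma)=\tau(\gamma)$, and convexity gives $G_i(r)-(r-1)G_i'(r)\leq G_i(1)<0$. By \eqref{action}, an orbit coming from $\gamma$ has action less than $-\tau(\gamma)+1/i$. Periods are bounded away from $0$, so for large $i$ all nonconstant orbits have smaller action than all critical points. Together with \eqref{wells}, this shows that every orbit of degree $0$ has smaller action than every orbit of positive degree. By (F1), the map $\phi_k$ vanishes in degree $2k-1$ for all $k\geq1$.

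If $I_*(e_L)=0$, then for some large $i$ we have $1\otimes z=d^{S^1}\big(\sum_k u^k\otimes b_k\big)$ in $CF^{S^1,>L}(H_i)$, where $z$ represents $e_L$. The $u^0$-component of this equation is $z=db_0$, so $e_L=0$. The converse is immediate.
\end{proof}

\begin{remark}\label{reading}
It would not suffice in Corollary \ref{liouville} to test only the orbits that are contractible in $\partial W$, even with the bound $n+1$. Take a fiberwise star-shaped domain $W\subset T^*S^2$ whose boundary is doubly covered by the boundary of an irrational ellipsoid. The orbits contractible in $\partial W$ have index at least $3$. Since $SH(W)\neq0$ by Viterbo's theorem \cite{vi}, we have $c^{SH}(W)=\infty$. On the other hand, $T^*S^2$ has a dilation over $\QQ$ \cite{ss}, that is, a cocycle $b$ such that $\phi_1(b)$ represents the unit. Then $d^{S^1}(u\otimes b)=1\otimes\phi_1(b)$, and so $c_1^{GH}(W)<\infty$.
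\end{remark}

\end{document}
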